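\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Br}{{\rm Br}}
\newcommand{\SBr}{{\rm SBr}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\CH}{{\rm CH}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\cl}{{\rm cl}}
\newcommand{\pr}{{\rm pr}}
\newcommand{\ko}{{\mathcal O}}
\newcommand{\kk}{{\mathcal K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}

\begin{document}

\title{The special Brauer group and the integral Tate conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In characteristic $p$, the special Brauer group of a supersingular K3 surface has positive dimension. We use it to construct continuous families of non-algebraic one-cycle classes. More generally, if $H^3(X,W\ko_X)$ is not finitely generated, then the $p$-adic integral Tate conjecture for one-cycles on $X$ fails after any proper algebraically closed extension of the ground field.
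\end{abstract}

\maketitle

\section{Introduction}
The integral Hodge conjecture for one-cycles holds for complex threefolds that are uniruled or have trivial canonical bundle. This is due to Voisin \cite{Vo} and Totaro \cite{To}, the latter building on work of Grabowski. Totaro also proved the $\ell$-adic integral Tate conjecture for abelian threefolds in any characteristic $p\ne\ell$. Over $\bar\FF_p$, Schoen \cite{Sch} showed that the $\ell$-adic integral Tate conjecture for one-cycles on arbitrary smooth projective varieties follows from the Tate conjecture for surfaces.

This note is about the remaining prime $\ell=p$. For a smooth projective variety $X$ over an algebraically closed field of characteristic $p$, we let
$$Z^r(X):={\rm coker}\left(\cl\colon\CH^r(X)\otimes\ZZ_p\to H^{2r}(X,\ZZ_p(r))\right)_{\rm tors},$$
where the target is logarithmic Hodge--Witt cohomology. A class with a non-zero algebraic multiple is a Tate class, so the $p$-adic integral Tate conjecture in codimension $r$ requires $Z^r(X)=0$. For one-cycles we write $Z_1(X):=Z^{\dim(X)-1}(X)$.

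Throughout, $k_0\subsetneq k$ are algebraically closed fields of characteristic $p>0$.

\subsection{}
Huybrechts and Mattei \cite{HM} use Grothendieck's special Brauer group of a complex K3 surface to index twisted Picard varieties. Over $\mathbb C$ this group is countable. For a supersingular K3 surface $S$ over $k_0$, however, Artin \cite{Ar} found that it grows with the ground field: one has $\Br(S_k)/\Br(S)\simeq k/k_0$. We show that each of the new Brauer classes gives a non-algebraic class.

\begin{thm}\label{thm:1}
Let $X=S\times E$ be the product of a supersingular K3 surface and an ordinary elliptic curve over $k_0$. There exist homomorphisms
$$c\colon\Br(S_k)\to H^4(X_k,\ZZ_p(2))[p]\quad\text{and}\quad u\colon \Br(S_k)\to H^3_{\rm nr}(X_k,\ZZ/p(2))$$
such that for every $\alpha\in\Br(S_k)\setminus\Br(S)$ the class $c(\alpha)$ is not algebraic and the unramified class $u(\alpha)$ is not zero.
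\end{thm}

The threefold $X$ has trivial canonical bundle. It is also uniruled whenever $S$ is unirational, which by a recent result of Zou \cite{Zou} is the case for Artin invariant at most nine. So neither of the two complex results above has a $p$-adic analogue over arbitrary algebraically closed fields.

\subsection{}
The next result determines exactly when the defect of the conjecture depends on the ground field.

\begin{thm}\label{thm:2}
Let $X$ be a smooth projective variety over $k_0$ of dimension at least three. There exist a connected commutative unipotent perfect group $U$ over $k_0$ and a short exact sequence
$$0\to Z_1(X)\to Z_1(X_k)\to U(k)/U(k_0)\to0.$$
The group $U$ is trivial if and only if $H^3(X,W\ko_X)$ is a finitely generated $W(k_0)$-module. If it is not, then the $p$-adic integral Tate conjecture for one-cycles fails for $X_k$.
\end{thm}

In many cases the condition can be read off from the Newton polygon.

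\begin{cor}\label{cor:ex}
The group $Z_1(X_k)$ is infinite for each of the following varieties $X$ over $k_0$:
\begin{enumerate}
\item[{\rm(i)}] an abelian variety of dimension $g\geq3$ and $p$-rank at most $g-2$;
\item[{\rm(ii)}] a Calabi--Yau threefold of infinite Artin--Mazur height;
\item[{\rm(iii)}] a Fermat threefold whose degree is at least five and divides $p^a+1$ for some $a\geq1$;
\item[{\rm(iv)}] the product of a supersingular K3 surface and a curve of positive genus.
\end{enumerate}
For an abelian variety of dimension $g\geq3$ and $p$-rank at least $g-1$, one has $Z_1(X_k)=Z_1(X)$.
\end{cor}

\subsection{}
The obstruction is a simple one: cycle classes do not move in families, whereas $p$-adic cohomology classes can. Both halves are classical. The first is the rigidity of Chow groups with finite coefficients, cf.\ Lecomte \cite{Le}. The second goes back to Artin \cite{Ar}, Milne \cite{Mi1,Mi2}, and Illusie--Raynaud \cite{IR}. The unipotent groups in question also occur in the work of Gros--Suwa \cite{GS1} and Gordon--Joshi \cite{GJ} on the $p$-adic Abel--Jacobi map. What is new here, as far as we know, is the consequence for the integral Tate conjecture.

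The idea of multiplying a Brauer class with a degree one class on an elliptic curve is taken from Benoist--Ottem \cite{BO} and from Colliot-Th\'el\`ene \cite{CT}, who follows a method of Gabber. Their arguments degenerate the elliptic curve. Here nothing degenerates, and $X$ may be defined over a finite field.

\subsection{}
The scope of these results is limited. All our classes are torsion and require $k\ne k_0$, so we prove nothing about the conjecture modulo torsion. Over $\bar\FF_p$ we only obtain the alternative in Remark \ref{rem:Griff}. The note also falls short of the two larger problems that motivated it, which remain open: the period--index conjecture for threefolds at large primes and the unirationality of K3 surfaces of Artin invariant ten.

\vskip0.4cm
\noindent{\bf Conventions:} Varieties are smooth, projective, and connected. A K3 surface is supersingular if it has Picard number $22$. A Calabi--Yau threefold has trivial canonical bundle and $H^1(\ko)=H^2(\ko)=0$. A cohomology class is algebraic if it is a $\ZZ_p$-linear combination of cycle classes. We write $\Gamma:=\Aut(k/k_0)$ and recall that $k^\Gamma=k_0$.

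\section{The special Brauer group in positive characteristic}
In this section we list the properties of $p$-adic cohomology that will be needed and describe the Brauer group of a supersingular K3 surface in these terms.

\subsection{Logarithmic cohomology}\label{sec:log}
Let $X$ be a variety over $k_0$ or $k$ and let $\nu_n(r):=W_n\Omega^r_{X,\log}$ be the logarithmic Hodge--Witt sheaf on its \'etale site. One defines
$$H^i(X,\ZZ/p^n(r)):=H^{i-r}_{\text{\rm\'et}}(X,\nu_n(r))\quad\text{and}\quad H^i(X,\ZZ_p(r)):=\varprojlim_n H^i(X,\ZZ/p^n(r)).$$
For $r=1$, the first group is the flat cohomology $H^i(X,\mu_{p^n})$. We use the following facts.\smallskip

(i) There are cup products, cycle classes, and push-forward maps satisfying the projection formula \cite{Gr}. All of them commute with extensions of algebraically closed ground fields.\smallskip

(ii) The sequences $0\to\nu_n(r)\to\nu_{n+1}(r)\to\nu_1(r)\to0$ are exact \cite{CSS}. Their boundary maps $\delta_n$ combine to the Bockstein homomorphism
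$$\delta\colon H^i(X,\ZZ/p(r))\to H^{i+1}(X,\ZZ_p(r))[p].$$
If $\bar\tau$ is the reduction of a class $\tau\in H^1(X,\ZZ_p(1))$, then $\delta(a\cup\bar\tau)=\delta(a)\cup\tau$.\smallskip

(iii) The Zariski sheaf $\kk_2$ has no $p$-torsion, and ${\rm dlog}$ identifies $\kk_2/p^n$ with the direct image of $\nu_n(2)$ on the Zariski site. Bloch's formula $H^2_{\rm Zar}(X,\kk_2/p^n)\simeq\CH^2(X)/p^n$ holds, and the change of topology map to $H^4(X,\ZZ/p^n(2))$ is, up to sign, the cycle class map. See \cite{GS2,GL}.\smallskip

By definition, $H^3_{\rm nr}(X,\ZZ/p(2))$ is the group of global sections of the Zariski sheaf associated with $V\mapsto H^1_{\text{\rm\'et}}(V,\nu_1(2))$. Hence, the Leray spectral sequence gives an exact sequence
\begin{equation}\label{eqn:Leray}
0\to H^1_{\rm Zar}(X,\kk_2/p)\to H^3(X,\ZZ/p(2))\to H^3_{\rm nr}(X,\ZZ/p(2)).
\end{equation}

\subsection{Supersingular K3 surfaces}
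Let $S$ be a supersingular K3 surface over $k_0$. In its cohomological description, the $p$-torsion of the special Brauer group is $\SBr(S_k)[p]=H^2(S_k,\mu_p)$.

According to Artin \cite[\S4]{Ar} and Milne \cite{Mi1}, the group $\Br(S_k)$ is annihilated by $p$. Moreover, $H^2(S_k,\mu_p)$ is, functorially in $k$, the group of $k$-points of a perfect group over $k_0$ whose identity component is the perfection of $\GG_a$. The Kummer sequence reads
\begin{equation}\label{eqn:Kummer}
0\to\Pic(S_k)/p\to H^2(S_k,\mu_p)\to\Br(S_k)\to0,
\end{equation}
and the finite group on the left does not depend on $k$. Dividing by it, we find a perfect group $G$ over $k_0$ with $G(k_0)=\Br(S)$ and $G(k)=\Br(S_k)$. Therefore,
\begin{equation}\label{eqn:inv}
\Br(S_k)^\Gamma=\Br(S)\quad\text{and}\quad\Br(S_k)/\Br(S)\simeq k/k_0.
\end{equation}

\begin{lem}\label{lem:delta}
The Bockstein homomorphism induces a $\Gamma$-equivariant injection
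$$\delta\colon\Br(S_k)\hookrightarrow H^3(S_k,\ZZ_p(1)).$$
\end{lem}

\begin{proof}
Classes of line bundles lift to $H^2(S_k,\mu_{p^n})$ for all $n$. So by (\ref{eqn:Kummer}), the map $\delta$ factors through the Brauer group. Conversely, a class in $H^2(S_k,\mu_p)$ annihilated by $\delta$ lifts to $H^2(S_k,\mu_{p^2})$. Its Brauer class is then contained in $p\cdot\Br(S_k)=0$.
\end{proof}

\section{Non-algebraic classes from Brauer classes}
We first recall that cycle classes are insensitive to the ground field and then compare this with (\ref{eqn:inv}).

\subsection{Rigidity}
The following is well known, cf.\ \cite{Le}. We include the argument to make clear that it applies at the prime $p$.

\begin{lem}\label{lem:rigid}
Let $X$ be a variety over $k_0$. Every cycle on $X_k$ has the same class in $H^{2r}(X_k,\ZZ_p(r))$ as the base change of a cycle on $X$. In particular, all algebraic classes in $H^{2r}(X_k,\ZZ_p(r))$ and in $H^{2r}(X_k,\ZZ/p^n(r))$ are $\Gamma$-invariant.
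\end{lem}

\begin{proof}
A cycle $z$ on $X_k$ is the fibre over a point $t\in T(k)$ of a family of cycles on $X$, parametrised by a smooth connected $k_0$-scheme $T$ of finite type. Let $z_0$ be the fibre over some $t_0\in T(k_0)$. As $T_k$ is connected, $z-(z_0)_k$ is algebraically trivial.

Algebraically trivial cycles are generated by images of groups $\Pic^0(C)(k)$ under correspondences, where $C$ is a smooth projective curve over $k$. These groups are divisible, for multiplication by any positive integer is surjective on an abelian variety. Hence, $z-(z_0)_k$ vanishes in $\CH^r(X_k)/p^n$ for all $n$.
\end{proof}

\subsection{Products with an elliptic curve}
Let $X=S\times E$ be as in Theorem \ref{thm:1}. Since $E$ is ordinary, $H^1(E,\ZZ_p(1))$ and $H^1(E,\ZZ_p)$ are free $\ZZ_p$-modules of rank one. They are dual to each other under the cup product \cite{AM}. Thus, we can fix generators
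$$\tau\in H^1(E,\ZZ_p(1))\quad\text{and}\quad\chi\in H^1(E,\ZZ_p)$$
such that $\tau\cup\chi\in H^2(E,\ZZ_p(1))$ is the class of a point. Their base changes to $k$, denoted by the same letters, are $\Gamma$-invariant.

For $\alpha\in\Br(S_k)$, choose a lift $\tilde\alpha\in H^2(S_k,\mu_p)$ to the special Brauer group and set
$$a(\tilde\alpha):=\pr_S^\ast\tilde\alpha\cup\pr_E^\ast\bar\tau\in H^3(X_k,\ZZ/p(2)).$$
We define
$$c(\alpha):=\delta(a(\tilde\alpha))=\pr_S^\ast\delta(\alpha)\cup\pr_E^\ast\tau\in H^4(X_k,\ZZ_p(2))[p]$$
and let $u(\alpha)$ be the image of $a(\tilde\alpha)$ in $H^3_{\rm nr}(X_k,\ZZ/p(2))$. The first class does not depend on the lift by Lemma \ref{lem:delta}. Neither does the second, as line bundles are Zariski locally trivial. Both are additive in $\alpha$.

\begin{prop}\label{prop:recover}
If $c(\alpha)$ is $\Gamma$-invariant, then $\alpha\in\Br(S)$.
\end{prop}

\begin{proof}
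The homomorphism
$$\rho\colon H^4(X_k,\ZZ_p(2))\to H^3(S_k,\ZZ_p(1)),\quad y\mapsto\pr_{S\ast}(y\cup\pr_E^\ast\chi)$$
is $\Gamma$-equivariant. By the projection formula,
$$\rho(c(\alpha))=\delta(\alpha)\cup\pr_{S\ast}[S\times\{0\}]=\delta(\alpha).$$
So if $c(\alpha)$ is invariant, then so is $\delta(\alpha)$ and, by Lemma \ref{lem:delta}, also $\alpha$. Now apply (\ref{eqn:inv}).
\end{proof}

\noindent{\it Proof of Theorem \ref{thm:1}.}
If $c(\alpha)$ is algebraic, then it is $\Gamma$-invariant by Lemma \ref{lem:rigid}, and Proposition \ref{prop:recover} shows $\alpha\in\Br(S)$.

Assume next that $u(\alpha)=0$. By (\ref{eqn:Leray}), the class $a(\tilde\alpha)$ then comes from $H^1_{\rm Zar}(X_k,\kk_2/p)$. According to \S\ref{sec:log} (iii), the sequence
$$0\to\kk_2/p^n\to\kk_2/p^{n+1}\to\kk_2/p\to0$$
is exact in the Zariski topology and compatible with the \'etale sequence that defines $\delta_n$. Hence, $\delta_n(a(\tilde\alpha))$ lies in the image of $H^2_{\rm Zar}(X_k,\kk_2/p^n)\simeq\CH^2(X_k)/p^n$. By Lemma \ref{lem:rigid}, it is $\Gamma$-invariant. This holds for all $n$, so $c(\alpha)$ is invariant and again $\alpha\in\Br(S)$.\qed

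\begin{remark}
The kernel of $u$ is contained in $\Br(S)$, so $H^3_{\rm nr}(X_k,\ZZ/p(2))$ has $k/k_0$ as a subquotient. For $k_0=\bar\FF_p$ and $k$ uncountable, this group is therefore uncountable, although $X$ is defined over a finite field.
\end{remark}

\section{Arbitrary varieties}
In general, the role of the Brauer group is played by a unipotent group whose dimension is computed by the slope spectral sequence.

\subsection{The unipotent part}
Let $X$ be a variety of dimension $d$ over $k_0$. Denote by $T^{i,j}(X)$ the dimension of the domino attached to the differential $H^j(X,W\Omega_X^i)\to H^j(X,W\Omega_X^{i+1})$, see \cite{IR}. Only three properties of these numbers will be used.\smallskip

(a) There exist a connected commutative unipotent perfect group $U^{i,j}$ over $k_0$ of dimension $T^{i-1,j}(X)$ and a finitely generated $\ZZ_p$-module $D^{i,j}$, together with exact sequences
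$$0\to U^{i,j}(k')\to H^{i+j}(X_{k'},\ZZ_p(i))\to D^{i,j}\to0$$
that are functorial in the algebraically closed field $k'\supset k_0$. See \cite[Ch.\ IV, \S3]{IR} and \cite[\S1]{Mi2}.\smallskip

(b) The module $H^j(X,W\ko_X)$ is finitely generated if and only if $T^{0,j}(X)=0$, see \cite[Ch.\ II]{IR}.\smallskip

(c) Ekedahl's duality \cite[Ch.\ IV, \S3]{Ek} gives $T^{i,j}(X)=T^{d-i-2,\,d-j+2}(X)$.

\begin{prop}\label{prop:allr}
For every $r$ there is a short exact sequence
$$0\to Z^r(X)\to Z^r(X_k)\to U^{r,r}(k)/U^{r,r}(k_0)\to0.$$
The last group is infinite if $T^{r-1,r}(X)\neq0$ and trivial otherwise.
\end{prop}

\begin{proof}
Write $H:=H^{2r}(X,\ZZ_p(r))$, $H_k:=H^{2r}(X_k,\ZZ_p(r))$, and $U:=U^{r,r}$. By (a) and the snake lemma, $H\to H_k$ is injective with cokernel $U(k)/U(k_0)$. By Lemma \ref{lem:rigid}, the submodule $A\subset H$ of algebraic classes is also the submodule of algebraic classes in $H_k$. Thus, the sequence
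$$0\to H/A\to H_k/A\to U(k)/U(k_0)\to0$$
is exact. It remains left exact on passing to torsion subgroups. It also remains right exact, because $U(k)\subset H_k$ is annihilated by a power of $p$.

If $U$ has positive dimension, then it surjects onto the perfection of $\GG_a$. In this case $U(k)/U(k_0)$ surjects onto the infinite group $k/k_0$.
\end{proof}

\noindent{\it Proof of Theorem \ref{thm:2}.}
Apply the proposition with $r=d-1$. By (a) and (c), the group $U=U^{d-1,d-1}$ has dimension $T^{d-2,d-1}(X)=T^{0,3}(X)$. We conclude by (b).\qed

\begin{remark}\label{rem:Griff}
Assume that $H^3(X,W\ko_X)$ is not finitely generated and that nevertheless $Z_1(X)=0$. For $k_0=\bar\FF_p$, this is what a $p$-adic version of Schoen's theorem would predict. Then all classes in the infinite torsion group $U(k_0)$ are algebraic. By the proof of Lemma \ref{lem:rigid}, the cycle class map factors through algebraic equivalence. Hence, the group of one-cycles on $X$ modulo algebraic equivalence is not finitely generated.

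So for each variety in Corollary \ref{cor:ex} over $\bar\FF_p$, either the $p$-adic integral Tate conjecture already fails over $\bar\FF_p$ or this group is not finitely generated.
\end{remark}

\subsection{Slopes}
To apply Theorem \ref{thm:2}, we use a standard numerical test. Let
$$m(X):=\sum_\lambda(1-\lambda)_+,$$
where $\lambda$ runs through the slopes of $H^3_{\rm cris}(X/W)$, counted with multiplicities, and $x_+:=\max\{x,0\}$.

\begin{lem}\label{lem:slopes}
Assume that $H^j(X,W\ko_X)\to H^j(X,\ko_X)$ is surjective for $j=2,3$. Then $H^3(X,W\ko_X)$ is finitely generated if and only if $h^3(X,\ko_X)=m(X)$.
\end{lem}

\begin{proof}
Let $M:=H^3(X,W\ko_X)$ and let $N\subset M$ be its torsion submodule. By assumption, the Verschiebung $V$ is injective on $M$ and $M/VM\simeq H^3(X,\ko_X)$. The quotient $M/N$ is free of finite rank, and $M\otimes\QQ$ is the part of $H^3_{\rm cris}(X/W)\otimes\QQ$ of slopes less than one \cite[Ch.\ II, \S\S2,3]{Il}. Hence, $V$ is injective on $M/N$ with cokernel of length $m(X)$. The snake lemma gives
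$$h^3(X,\ko_X)=m(X)+{\rm length}(N/VN).$$

If $M$ is finitely generated, then $N$ has finite length. The injective map $V$ is then bijective on $N$, so $N/VN=0$. Conversely, $N=VN$ implies $N=0$, for $M$ is $V$-adically separated. In this case $M=M/N$ is finitely generated.
\end{proof}

\noindent{\it Proof of Corollary \ref{cor:ex}.}
(i) For an abelian variety, $H^\ast(X,\ko_X)$ is generated by $H^1(X,\ko_X)$, and $H^1(X,W\ko_X)$ surjects onto the latter. So Lemma \ref{lem:slopes} applies, with $h^3(X,\ko_X)=\binom g3$.

Write the slopes of $H^1_{\rm cris}$ as $g$ pairs $\{\lambda_i,1-\lambda_i\}$ with $0\leq\lambda_1\leq\dots\leq\lambda_g\leq1/2$. The slopes of $H^3_{\rm cris}=\bigwedge^3H^1_{\rm cris}$ are the sums of three of these $2g$ numbers. A sum that involves both members of a pair is at least one and does not contribute to $m(X)$. For $i<j<l$, the eight sums that involve one member of each of the three pairs together contribute
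$$(1-\lambda_i-\lambda_j-\lambda_l)_++(\lambda_l-\lambda_i-\lambda_j)_+.$$
This equals one if $\lambda_j=0$. If $\lambda_j>0$, the first summand is less than $1-\lambda_l$ and the second is at most $\lambda_l$, so the contribution is less than one. Therefore, $m(X)=\binom g3$ if and only if $\lambda_{g-1}=0$, i.e.\ if and only if the $p$-rank is at least $g-1$. Together with Theorem \ref{thm:2} and Proposition \ref{prop:allr}, this proves (i) and the final assertion.\smallskip

In cases (ii) and (iii), one has $H^2(X,\ko_X)=0$ and $H^4(X,W\ko_X)=0$, so the lemma applies. In both cases $h^3(X,\ko_X)\neq0$. In (ii), infinite height means that there are no slopes less than one. In (iii), all slopes equal $3/2$ by \cite{SK}. Hence, $m(X)=0$.\smallskip

(iv) Let $X=S\times C$. On $S$ and on $C$, all classes in the cohomology of the structure sheaf lift to Witt vector cohomology. By the K\"unneth formula, the same is true on $X$. The number $h^3(X,\ko_X)$ is the genus of $C$ and thus positive. On the other hand, all slopes of $H^3_{\rm cris}(X/W)\simeq H^2_{\rm cris}(S/W)\otimes H^1_{\rm cris}(C/W)$ are at least one, so again $m(X)=0$.\qed

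\end{document}
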